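\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm,stmaryrd,enumerate,parskip,geometry}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\restr}{\upharpoonright}
\newcommand{\zj}{\emptyset'}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\DNC}{\mathsf{DNC}}
\newcommand{\cyl}[1]{\llbracket #1\rrbracket}

\title{Joining with randoms below complete theories of arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $z$ compute a complete extension of arithmetic and let $x\leq_T z$. We show that there is a random $y<_T z$ with $x\oplus y\equiv_T z$ if and only if $z$ computes a random real that is not random relative to $x$. The reals $x$ for which this holds for every such $z$ are exactly those that compute a diagonally noncomputable function. We also characterize the corresponding pairs $x,z$ in the truth-table and the weak truth-table degrees.
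\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A complete consistent extension of Peano arithmetic computes a member of every nonempty $\Pi^0_1$ class, and in particular a Martin-L\"of random real. The degrees of these theories, the $\PA$ degrees, are nevertheless hard to reach by chance: a random real has $\PA$ degree only if it computes the halting set $\zj$ \citep{St06}. Two randoms can do more, since every $\PA$ degree is the join of two random degrees \citep{BLN10}. \citet{BW22} proved that one of the two may be prescribed. If $z$ has $\PA$ degree and $x<_T z$ is random, then $x\oplus y\equiv_T z$ for some random $y<_T z$. They obtained the analogous statements for truth-table and weak truth-table reductions.

Some hypothesis on $x$ beyond noncomputability is needed, because there are $\PA$ degrees without the join property \citep{Le12}. We determine the exact hypothesis, for each $z$ and for each of the three reducibilities.

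Let $K$ denote prefix-free complexity. A real $x$ is \emph{$K$-trivial} if $K(x\restr_n)\leq K(n)+O(1)$. We call $x$ \emph{$z$-complex} if there is a function $t\leq_T z$ such that
\begin{equation}\label{eq:complex}
\forall n\ \forall s\geq t(n):\ K(x\restr_s)\geq n,
\end{equation}
and \emph{complex} if $t$ can be taken computable.

\begin{thm}\label{thm:T}
Let $z$ have $\PA$ degree and let $x\leq_T z$. The following are equivalent:
\begin{enumerate}[\hspace{0.3cm}(i)]
\item there is a random $y<_T z$ with $x\oplus y\equiv_T z$;
\item $z$ computes a random real that is not random relative to $x$;
\item $z$ computes a function $g$ with $K(x\restr_{g(n)})\geq K(g(n))+n$ for all $n$;
\item $x$ is $z$-complex and not $K$-trivial.
\end{enumerate}
When they hold, $y$ can be chosen so that $y\not\geq_T\zj$.
\end{thm}

A random $x$ is its own witness for (ii), so this contains the Turing case of the theorem of Barmpalias and Wang. For $z\geq_T\zj$, clause (iii) says only that $x$ is not $K$-trivial, and we recover the characterization of \citet{DM14}.

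Let $r\in\{T,wtt,tt\}$. We call $z$ \emph{$r$-$\PA$} if it $r$-computes a $\{0,1\}$-valued diagonally noncomputable ($\DNC$) function. Complete extensions of arithmetic are $r$-$\PA$ for all three $r$, and the $T$-$\PA$ reals are the reals of $\PA$ degree. Say that $x$ \emph{randomly $r$-joins to} $z$ if there is a random $y<_r z$ with $x\oplus y\equiv_r z$.

Let $s_n$ be the stage at which the enumeration of $\zj\restr_n$ is complete. Following \citet{FGSW13}, $z$ computes $x$ \emph{with tiny use} if for each computable $f$ there is a partial computable $\psi$ with $\psi(z\restr_n)=x\restr_{f(n)}$ for all $n$.

\begin{thm}\label{thm:strong}
Let $z$ be $r$-$\PA$ and let $x\leq_r z$.
\begin{enumerate}[\hspace{0.3cm}(a)]
\item For $r=tt$: $x$ randomly $tt$-joins to $z$ iff $x$ is complex.
\item For $r=wtt$: $x$ randomly $wtt$-joins to $z$ iff $z$ does not compute $x$ with tiny use, and there are a computable $u$ and a function $t\leq_{wtt}z$ such that
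\begin{equation}\label{eq:star}
\forall n:\quad K(x\restr_{u(n)})\geq n\quad\text{or}\quad t(n)\geq s_n.
\end{equation}
\end{enumerate}
\end{thm}

We can now say which $x$ work for all $z$, and how far the result of Day and Miller extends.

\begin{coro}\label{cor}
Let $r\in\{T,wtt,tt\}$.
\begin{enumerate}[\hspace{0.3cm}(a)]
\item A real $x$ randomly $r$-joins to every $r$-$\PA$ real $z\geq_r x$ iff $x$ $r$-computes a $\DNC$ function.
\item Let $z$ have $\PA$ degree. Every $x\leq_T z$ that is not $K$-trivial randomly $T$-joins to $z$ iff $z\geq_T\zj$.
\end{enumerate}
\end{coro}

Earlier work is reviewed in \S\ref{sec:back}. In \S\ref{sec:main} we prove everything except Theorem \ref{thm:strong}(b), which needs further coding and is proved in \S\ref{sec:wtt}. Some consequences and questions are collected in \S\ref{sec:end}.

\section{Background and state-of-the-art}\label{sec:back}
Standard facts quoted without a reference are in \citep{DH10}. We identify strings, numbers and finite tuples, and write $2^n$ for the set of $n$-bit strings. The Turing functionals are listed as $(\Gamma_e)$. A computation that halts within $s$ steps reads only the first $s$ bits of each oracle.

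\subsection{Random and PA reals}
Let $\mu$ be Lebesgue measure, $\cyl{\tau}$ the set of reals extending $\tau$, and $\mu_\tau(A):=2^{|\tau|}\mu(A\cap\cyl{\tau})$. For a $\Pi^0_1$ class $P$ and a rational $\delta$, the statement $\mu_\tau(P)<\delta$ is uniformly $\Sigma^0_1$. \emph{Random} means Martin-L\"of random. A random real belongs to only finitely many members of any uniformly $\Sigma^0_1$ sequence of classes with summable measures. We fix a $\Pi^0_1$ class $P_0$ of random reals with $\mu(P_0)\geq 1/2$.

A function $f$ is $\DNC$ if $f(e)\neq\varphi_e(e)$ whenever $\varphi_e(e)$ converges. Let $\DNC_2$ be the $\Pi^0_1$ class of $\{0,1\}$-valued $\DNC$ functions. Each $d\in\DNC_2$ has the following property:
\begin{equation}\label{eq:select}
\parbox{11.5cm}{from a nonempty finite list of $\Pi^0_1$ sentences, $d$ selects one that is true if any of them is. The procedure selects a member of the list on every oracle.}
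\end{equation}
For a list of two, let $\varphi_e(e)$ be the position of the first sentence to be refuted, and select position $d(e)$. For longer lists, repeat this.

\subsection{Kolmogorov complexity and DNC functions}
A real $w$ is random iff $K(w\restr_n)\geq n-O(1)$, and this relativizes. The \emph{coding theorem} says that a nonnegative left-c.e.\ function $w$ on strings with finite sum satisfies $w(\sigma)=O(2^{-K(\sigma)})$. We often use
\begin{equation}\label{eq:basic}
K(x\restr_m)\leq K(x\restr_s)+K(m)+O(1)\ \text{ for } m\leq s,
\qquad K(s_n)=O(\log n).
\end{equation}
The second bound holds because $s_n$ is computable from $n$ and the number of elements of $\zj$ below $n$.

By rescaling $t$, it suffices in \eqref{eq:complex} to have the lower bound $n-O(\log n)$ for almost all $n$. We use three further results.
\begin{enumerate}[\hspace{0.3cm}(F1)]
\item A real $x$ computes a $\DNC$ function iff it is $x$-complex. It $wtt$-computes one iff it $tt$-computes one iff it is complex \citep{KMS11}.\footnote{They use plain complexity $C$, which gives the same notions since $C-O(1)\leq K\leq 2C+O(1)$.}
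\item If $x$ is $K$-trivial then $x<_T\zj$ and every random real is random relative to $x$; see \citet{Ni05}.
\item If $x$ is $K$-trivial, $y$ is random and $x\oplus y\geq_T\zj$, then $y\geq_T\zj$ \citep{DM14}.
\end{enumerate}

\subsection{Joins with random reals}
Two results are closest to ours. \citet{BW22} treat all $\PA$ reals $z$, for random $x$. \citet{DM14} treat all $x$, for $z\geq_T\zj$: besides (F3), they show that each $x\leq_T z$ that is not $K$-trivial randomly $T$-joins to $z$. Their construction uses $\zj$ as an oracle, and Corollary \ref{cor}(b) shows that this is unavoidable. It is also known that:
\begin{itemize}
\item each member of $\DNC_2$ is the symmetric difference of two randoms \citep{BDM21};
\item if some $v$-random real is not $x$-random, then every real is computable from $x\oplus y$ for some $v$-random $y$ \citep{GMMT18};
\item $x$ computes a $\DNC$ function iff some random real belongs to a null $\Pi^0_1(x)$ class \citep{GM09}.
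\end{itemize}
In the first item neither half of the join is prescribed. In the second, $y$ need not be computable from $x$ and the real being coded.

\section{Random joins in the Turing and truth-table degrees}\label{sec:main}

\subsection{Outline of the proof}
We build $y$ inside $P_0$, coding one bit of $z$ per step. At each step $x$ names two disjoint sets of extensions of the current string, one for each value of the bit. If $z$ can find a finite part of the correct set that meets $P_0$, then \eqref{eq:select} supplies the next string. This scheme is due to \citet{BW22}. They show that the oracles which name bad sets infinitely often form an effectively null class, so their argument needs $x$ to be random.

We instead give every string $\xi$ its own sets, probabilistically independent of all the others. A class of positive measure can be sparse on only a few of them, so a string whose sets are bad has little more complexity than its length. Independent sets were used to turn covering into compression by \citet{KMS12}; see also \citet{GM09}. Reading information from the place where $y$ enters an $x$-c.e.\ open set is an idea of \citet{DM14} and \citet{GMMT18}.

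For the converse we show that a random real cannot produce a long segment of a $\DNC_2$ function from advice and a time bound that are jointly simple.

\subsection{Markers}
A \emph{triple} $q=(\tau,P,a)$ consists of a string, an index of a $\Pi^0_1$ class, and a number. It is a \emph{condition} if $\mu_\tau(P)\geq 2^{-a}$. Being a condition is a $\Pi^0_1$ property.

Enumerate the halting programs of the universal prefix-free machine without repetition. Let $k_j$ be the length of the $j$th program and $m_j$ its output, viewed as a number. Thus $\sum_j 2^{-k_j}\leq 1$ and $K(m)=\min\{k_j: m_j=m\}$.

\begin{defi}[Markers]
A \emph{marker of level $j$} is a tuple $\alpha=(j,\xi,b)$ with $\xi\in 2^{m_j}$ and $b<2$. It is an \emph{$x$-marker} if $\xi\prec x$.

Given $\tau$ and $a$, effectively assign to the markers consecutive disjoint intervals $I_\alpha$, in order of level and starting at position $|\tau|$. A marker of level $j$ receives $k_j+a+3$ positions. Then:
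\begin{itemize}
\item $L_j(\tau,a)$ is the first position after the intervals of level $\leq j$;
\item an extension of $\tau$ \emph{shows} $\alpha$ if it is defined and equal to $0$ throughout $I_\alpha$;
\item $B_\alpha$ is the set of reals extending $\tau$ that show $\alpha$;
\item $V^x_{j,b}(\tau,a)$ is the set of extensions of $\tau$ of length $L_j(\tau,a)$ that show $(j,x\restr_{m_j},b)$ and no other $x$-marker.
\end{itemize}
\end{defi}

Under $\mu_\tau$ the events $B_\alpha$ are independent, with probabilities $\beta_\alpha=2^{-k_j-a-3}$. There are two $x$-markers of each level, so
\begin{equation}\label{eq:small}
\sum_{\alpha\text{ an $x$-marker}}\beta_\alpha\leq 2^{-a-2}.
\end{equation}
The sets $V^x_{j,b}(\tau,a)$ are finite, nonempty and uniformly truth-table computable from $x$. For fixed $\tau,a$ the definition gives:
\begin{equation}\label{eq:unique}
\text{a real has a prefix in $V^x_{j,b}(\tau,a)$ for at most one pair $(j,b)$.}
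\end{equation}

\subsection{Counting the failed markers}
\begin{lem}\label{lem:marker}
There is a computable function $N$ on triples with the following property. If $q=(\tau,P,a)$ is a condition and $K(x\restr_{m_j})\geq k_j+N(q)$, then for each $b<2$ there is $\rho\in V^x_{j,b}(\tau,a)$ such that $(\rho,P,a+2)$ is a condition.
\end{lem}
\begin{proof}
Let $\delta:=2^{-a}$. Say that $\alpha$ \emph{fails at $q$} if $\mu_\tau(P\cap B_\alpha)<\delta\beta_\alpha/2$. This is c.e.\ uniformly in $q$. By independence, the functions
\[
f_\alpha:=\frac{1_{B_\alpha}-\beta_\alpha}{\sqrt{\beta_\alpha(1-\beta_\alpha)}}
\]
are orthonormal in $L^2(\mu_\tau)$. If $q$ is a condition and $\alpha=(j,\xi,b)$ fails at $q$, then $\mu_\tau(P\cap B_\alpha)-\beta_\alpha\mu_\tau(P)<-\delta\beta_\alpha/2$. Hence
\[
\langle 1_P,f_\alpha\rangle^2\geq \delta^2\beta_\alpha/4=2^{-k_j-3a-5}.
\]
By Bessel's inequality, for each condition $q$,
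\begin{equation}\label{eq:bessel}
\sum_{(j,\xi,b)\text{ fails at }q}2^{-k_j-3a-5}\leq 1.
\end{equation}

Identify triples with their code numbers. For each triple $q$, enumerate the markers that fail at $q$, stopping before the sum in \eqref{eq:bessel} would exceed $1$. For each enumerated $(j,\xi,b)$, add $2^{-k_j-3a-5-q}$ to the weight of $\xi$. The total weight is at most $2$, and the enumeration is never stopped when $q$ is a condition. By the coding theorem there is a constant $c$ such that $K(\xi)<k_j+3a+q+c$ whenever $(j,\xi,b)$ fails at a condition $q$. Put $N(q):=3a+q+c$.

Under the hypothesis of the lemma, $\alpha:=(j,x\restr_{m_j},b)$ does not fail at $q$. By independence and \eqref{eq:small}, the reals in $B_\alpha$ that show another $x$-marker have $\mu_\tau$-measure at most $\delta\beta_\alpha/4$. Let $V\subseteq B_\alpha$ be the set of reals with a prefix in $V^x_{j,b}(\tau,a)$. Then
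\[
\mu_\tau(P\cap V)\geq \delta\beta_\alpha/2-\delta\beta_\alpha/4\geq(\delta/4)\,\mu_\tau(V).
\]
By averaging, some $\rho\in V^x_{j,b}(\tau,a)$ has $\mu_\rho(P)\geq\delta/4$.
\end{proof}

To apply the lemma we must be able to find suitable $j$.

\begin{defi}
A function $J$ is a \emph{witness for $x$} if $K(x\restr_{m_{J(n)}})\geq k_{J(n)}+n$ for all $n$.
\end{defi}

\begin{lem}\label{lem:witness}
Every complex real has a computable witness. If $x\leq_T z$ is $z$-complex and not $K$-trivial, then $x$ has a $z$-computable witness.
\end{lem}
\begin{proof}
Let $t$ satisfy \eqref{eq:complex}. Given $n$, search for $i,j$ with $m_j\geq t(i)$ and $k_j\leq i-n$. For such a pair $K(x\restr_{m_j})\geq i\geq k_j+n$, so we may put $J(n):=j$.

If $t$ is computable, the search succeeds because $K(t(i))=O(\log i)$. If $t\leq_T z$ and $z\not\geq_T\zj$, then $s_i\geq t(i)$ for infinitely many $i$, and the search succeeds because $K(s_i)=O(\log i)$.

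Finally, if $z\geq_T\zj$ then $z$ computes both $K$ and $x$. It can therefore search directly for $j$ with $K(x\restr_{m_j})\geq k_j+n$. There is one since $x$ is not $K$-trivial.
\end{proof}

\subsection{Coding into a random}
We keep $y$ strictly below $z$ with a measure version of a standard diagonalization by the recursion theorem.

\begin{lem}\label{lem:diag}
From a triple $(\tau,P,a)$ and $e$ we can compute $i$ with the following property. If the triple is a condition and $d\in\DNC_2$, then $(\tau,\ P-\{Y:\Gamma_e^Y(i)\downarrow=d(i)\},\ a+1)$ is a condition.
\end{lem}
\begin{proof}
Let $P^{i,b}:=P-\{Y:\Gamma^Y_e(i)\downarrow=b\}$. By the recursion theorem, compute $i$ such that $\varphi_i(i)$ searches for $b<2$ with $\mu_\tau(P^{i,b})<2^{-a-1}$ and outputs the first one found. Since $P^{i,0}\cup P^{i,1}=P$, there is at most one such $b$ when the triple is a condition. If there is one, then $d(i)\neq b$.
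\end{proof}

\begin{lem}\label{lem:code}
Let $d\in\DNC_2$ and $x,d\leq_r z$. Suppose that $x$ has a witness $J$ which is $z$-computable if $r=T$, and computable otherwise. Then there is a random $y$ such that $x\oplus y\equiv_r z$, $d\not\leq_T y$, and $y$ is not random relative to $x$. In particular $y<_r z$.
\end{lem}
\begin{proof}
We define conditions $q_n=(\tau_n,P_n,3n+1)$, starting with the empty string $\tau_0$ and the class $P_0$. Given $q_n$, let $j_n:=J(N(q_n))$ and proceed as follows.
\begin{itemize}
\item By Lemma \ref{lem:marker} and \eqref{eq:select}, use $d$ to select $\tau_{n+1}\in V^x_{j_n,z(n)}(\tau_n,3n+1)$ such that $(\tau_{n+1},P_n,3n+3)$ is a condition.
\item Apply Lemma \ref{lem:diag} to this condition with $e=n$, and let $q_{n+1}$ be the result.
\end{itemize}
Let $y:=\bigcup_n\tau_n$, so that $y\leq_T z$. The classes $P_n$ are closed and decreasing, and $P_n$ meets $\cyl{\tau_n}$. So $y$ lies in all of them. Hence $y$ is random and $\Gamma_n^y\neq d$ for each $n$.

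Given $\tau_n$, the oracle $x\oplus y$ can search for $(j,b)$ such that $y$ has a prefix in $V^x_{j,b}(\tau_n,3n+1)$. By \eqref{eq:unique}, this prefix is $\tau_{n+1}$ and $b=z(n)$. Thus $z\leq_T x\oplus y$.

Suppose that $J$ is computable. Then every step of the construction halts, even with arbitrary oracles in place of $x,d,z$. So $y\leq_{tt}x\oplus d\oplus z$, and by compactness $j_n$ has a computable bound. Restrict the decoding search to this bound, and output $0$ from then on if a search fails. This gives $z\leq_{tt}x\oplus y$. Hence $x\oplus y\equiv_r z$ in all cases.

Finally, let $W_0:=\{\tau_0\}$, and let $W_{n+1}$ be the union of the sets $V^x_{j,b}(\tau,3n+1)$ over all $\tau\in W_n$ and all $j,b$. These sets are uniformly $x$-c.e. By \eqref{eq:small}, $\sum_{\tau\in W_n}2^{-|\tau|}\leq 4^{-n}$. Since $\tau_n\in W_n$ for every $n$, the real $y$ is not random relative to $x$.
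\end{proof}

\subsection{The advice that a random needs}
The next lemma expresses the \emph{depth} of the class $\DNC_2$. It goes back to \citet{Lev13} and \citet{St06}; see \citet{BP16}. We include the short proof.

\begin{lem}\label{lem:deep}
There is a strictly increasing computable $F$ such that $\sum_{\sigma\in D_n}2^{-K(\sigma)}\leq 2^{-4n}$ for all $n$. Here $D_n$ is the set of $\sigma\in 2^{F(n)}$ such that $\sigma(e)\neq\varphi_e(e)$ whenever $e<F(n)$ and $\varphi_e(e)$ converges.
\end{lem}
\begin{proof}
By the recursion theorem we have a computable family of distinct indices $e(n,i)$, for $i<2^{4n+1}$, whose diagonal values we may define. Take $F(n)$ above all the $e(n,i)$.

For each $n$, start with $S=2^{F(n)}$. Whenever the current approximation to $\sum_{\sigma\in S}2^{-K(\sigma)}$ exceeds $2^{-4n}$, take an unused $e=e(n,i)$. Choose $b$ such that the strings in $S$ with $\sigma(e)=b$ carry at least half of this weight. Set $\varphi_e(e):=b$ and remove those strings from $S$.

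Each action removes weight greater than $2^{-4n-1}$ from a total of at most $1$. So there are fewer than $2^{4n+1}$ actions, and the indices do not run out. The final $S$ contains $D_n$ and has weight at most $2^{-4n}$.
\end{proof}

Given a reduction $\Phi^{x\oplus y}=d$, say that $(\xi,s)$ \emph{suffices for $n$} if $\xi\prec x$ and the computation of $d\restr_{F(n)}$ halts within $s$ steps, reading $x$ only inside $\xi$.

\begin{lem}\label{lem:advice}
Let $y$ be random and $\Phi^{x\oplus y}=d\in\DNC_2$. For almost all $n$, every pair $(\xi,s)$ that suffices for $n$ has $K(\xi,s)\geq n$.
\end{lem}
\begin{proof}
Let $A(\xi,s,\sigma)$ be the clopen set of reals $Y$ such that $\Phi$, with oracles $\xi$ and $Y$, computes the initial segment $\sigma$ within $s$ steps. For fixed $\xi,s$ and distinct $\sigma$ of the same length, these sets are disjoint. The sets $E_n:=\{(\xi,s):K(\xi,s)<n\}$ are uniformly c.e., and $|E_n|<2^n$. For $\sigma\in 2^{F(n)}$ put
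\[
w(\sigma):=2^{-2n}\sum_{(\xi,s)\in E_n}\mu(A(\xi,s,\sigma)),
\]
and let $w$ vanish on other strings. Then $w$ is left-c.e.\ with sum at most $2$. By the coding theorem and Lemma \ref{lem:deep}, there is an integer $c$ such that for all $n$ and all $(\xi,s)\in E_n$,
\begin{equation}\label{eq:A}
\mu\Big(\bigcup_{\sigma\in D_n}A(\xi,s,\sigma)\Big)\leq 2^{2n}\sum_{\sigma\in D_n}w(\sigma)\leq c\,2^{-2n}.
\end{equation}
The finite set $D_n$ has a computable decreasing approximation, which is eventually exact. When $(\xi,s)$ enters $E_n$, wait until the union in \eqref{eq:A}, taken over the current approximation to $D_n$, has measure at most $c\,2^{-2n}$. Then enumerate that union into a class $G_n$.

The $G_n$ are uniformly $\Sigma^0_1$ and $\mu(G_n)\leq c\,2^{-n}$. So $y$ belongs to only finitely many of them. If a member of $E_n$ suffices for $n$, then $y\in G_n$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:T} and \ref{thm:strong}(a)}
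First note that
\begin{equation}\label{eq:triv}
\text{if $x$ is $K$-trivial and $z$-complex, then $z\geq_T\zj$.}
\end{equation}
Indeed $K(x\restr_{s_n})=O(\log n)$, so the function in \eqref{eq:complex} has $t(n)>s_n$ for almost all $n$.

\begin{proof}[Proof of Theorem \ref{thm:T}]
Fix $d\in\DNC_2$ with $d\leq_T z$. If $z\geq_T\zj$, choose $d\leq_T\zj$.

(iv)$\Rightarrow$(i),(ii),(iii). Lemma \ref{lem:witness} gives a witness $J\leq_T z$, and $g(n):=m_{J(n)}$ satisfies (iii). The real $y$ of Lemma \ref{lem:code} satisfies (i) and (ii). Since $y\leq_T z$ and $d\not\leq_T y$, our choice of $d$ ensures that $y\not\geq_T\zj$.

(i)$\Rightarrow$(iv). Fix a reduction $\Phi^{x\oplus y}=d$ and let $t(n)$ be the time it takes to compute $d\restr_{F(n)}$. Then $t\leq_T z$. For $s\geq t(n)$ the pair $(x\restr_s,s)$ suffices for $n$. By Lemma \ref{lem:advice}, $K(x\restr_s)\geq n-O(1)$ for all such $s$, so $x$ is $z$-complex.

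If $x$ were $K$-trivial, then \eqref{eq:triv} would give $x\oplus y\geq_T\zj$. By (F3) and (F2) we would have $y\geq_T\zj\geq_T x$. Then $y\equiv_T z$, contrary to (i).

(ii)$\Rightarrow$(iv). Let $w\leq_T z$ be random but not $x$-random. By (F2), $x$ is not $K$-trivial. Given $n$, use $z$ to find $\ell$ and a prefix-free program $p$ that outputs $w\restr_\ell$ with oracle $x$ and has $|p|\leq\ell-n$. Let $t(n)$ be its use. For $s\geq t(n)$,
\[
\ell-O(1)\leq K(w\restr_\ell)\leq K(x\restr_s)+|p|+O(1).
\]
So $K(x\restr_s)\geq n-O(1)$.

(iii)$\Rightarrow$(iv). Clearly $x$ is not $K$-trivial. By \eqref{eq:basic}, $K(x\restr_s)\geq n-O(1)$ for all $s\geq g(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}(a)]
If $x$ is complex, apply Lemmas \ref{lem:witness} and \ref{lem:code}. Conversely, a truth-table reduction has a computable time bound. So the argument for (i)$\Rightarrow$(iv) gives \eqref{eq:complex} with a computable $t$.
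\end{proof}

\subsection{Proof of Corollary \ref{cor}}
Each clause needs one more lemma.

\begin{lem}\label{lem:dom}
Let $r\in\{T,wtt\}$. For each $x$ there is $d\in\DNC_2$ such that every function $f\leq_r x\oplus d$ is bounded by a function $g\leq_r x$.
\end{lem}
\begin{proof}
For $r=T$ this is the hyperimmune-free basis theorem of \citet{JS72}, relative to $x$. For $r=wtt$ we adapt its proof.

List, noneffectively, all functionals $\Psi$ with a total computable use bound $u$. A computation that exceeds the bound is regarded as divergent. We build a decreasing sequence of nonempty $\Pi^0_1$ classes, starting with $\DNC_2$, and take $d$ in its intersection.

Let $Q$ be the current class and $\Psi$ the next functional. For each $n$ the class $\{Y\in Q:\Psi^{x\oplus Y}(n)\uparrow\}$ is $\Pi^0_1$, since it depends on only finitely much of $x$. If one of these classes is nonempty, pass to it.

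Otherwise keep $Q$. Given $n$ and $x\restr_{u(n)}$, wait until each $\sigma\in 2^{u(n)}$ either is seen to have no extension in $Q$ or makes $\Psi^{x\oplus\sigma}(n)$ converge. Let $g(n)$ be the largest output seen. Then $g\leq_{wtt}x$, and $g$ bounds $\Psi^{x\oplus Y}$ for all $Y\in Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}(a)]
Suppose that $x$ $r$-computes a $\DNC$ function. If $r\neq T$, then $x$ is complex by (F1), and Lemmas \ref{lem:witness} and \ref{lem:code} apply. If $r=T$, then $x$ is $x$-complex, so it is not $K$-trivial by \eqref{eq:triv} and (F2). Thus clause (iv) of Theorem \ref{thm:T} holds for every $z\geq_T x$.

For the converse, the case $r=tt$ follows from Theorem \ref{thm:strong}(a) and (F1). Otherwise take $d$ from Lemma \ref{lem:dom} and let $z:=x\oplus d$. By assumption there is a random $y<_r z$ with $x\oplus y\equiv_r z$. If $r=T$, then $x$ is $z$-complex, and hence $x$-complex by the choice of $d$.

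If $r=wtt$, fix a $wtt$-reduction of $d$ to $x\oplus y$. The time it takes to compute $d\restr_{F(n)}$ is $wtt$-computable from $z$, so it is bounded by some $g\leq_{wtt}x$. Let a computable $u(n)$ bound the use of $x$ in computing both $d\restr_{F(n)}$ and $g(n)$. By Lemma \ref{lem:advice}, for almost all $n$ and all $s\geq u(n)$,
\[
n\leq K(x\restr_{u(n)},g(n))\leq K(x\restr_s)+O(\log n).
\]
So $x$ is complex. In both cases (F1) completes the proof.
\end{proof}

\begin{lem}\label{lem:class}
There is a nonempty $\Pi^0_1$ class $Q$ with no $K$-trivial member such that $K(x\restr_{s_n})=O(n^2)$ for all $x\in Q$.
\end{lem}
\begin{proof}
Call $s$ an \emph{$n$-stage} if $s=0$ or a number below $n$ enters $\zj$ at stage $s$. The last $n$-stage is $s_n$, and an $n$-stage is a $k$-stage for all $k\geq n$. Computably partition $\mathbb N$ into intervals $H_{n,s}$ with $|H_{n,s}|=n+1$ and $\min H_{n,s}\geq s$. Let $K_v$ be the stage-$v$ approximation to $K$ from above.

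Put $x$ in $Q$ if, for all $n$ and $s$, the block $\rho$ of $x$ on $H_{n,s}$ satisfies:
\begin{itemize}
\item if $s$ is not an $n$-stage, then $\rho$ consists of zeros;
\item if $s$ is an $n$-stage and $v$ is the next one, then $\rho$ is the leftmost string of length $n+1$ with $K_v(\rho)\geq n$;
\item if $s=s_n$, then $K(\rho)\geq n$.
\end{itemize}
Each block can be filled, so $Q\neq\emptyset$. The first two requirements are $\Pi^0_1$. To enforce the third at an $n$-stage $s$, reject $\rho$ as soon as $K_v(\rho)<n$ for some $v\geq s$ with no $n$-stage in $(s,v]$. If another $n$-stage appears later, this $\rho$ violates the second requirement anyway. So $Q$ is $\Pi^0_1$.

Let $x\in Q$ and $m:=1+\max H_{n,s_n}$. Then $K(m)=O(\log n)$, while $K(x\restr_m)\geq n-O(\log n)$. Hence $x$ is not $K$-trivial.

An interval $H_{k,s}$ that meets $[0,s_n)$ has $s<s_n$. Its block is computable from $s_n$, unless $s$ is a $k$-stage and there is no $k$-stage in $(s,s_n]$. This exception cannot occur for $k\geq n$, and it occurs for at most one $s$ for each $k<n$. So $x\restr_{s_n}$ is computable from $s_n$ and at most $n^2$ further bits.
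\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}(b)]
If $z\geq_T\zj$, every $x\leq_T z$ that is not $K$-trivial satisfies clause (iii) of Theorem \ref{thm:T}. For the converse, let $x\leq_T z$ belong to the class of Lemma \ref{lem:class}. If $x$ randomly $T$-joins to $z$, then \eqref{eq:complex} holds for some $t\leq_T z$. For a large enough constant $c$ we get $s_n<t(cn^2)$ for all $n\geq 1$. So $z\geq_T\zj$.
\end{proof}

\section{Random joins in the weak truth-table degrees}\label{sec:wtt}
We prove Theorem \ref{thm:strong}(b). Throughout, $d\in\DNC_2$ and $x,d\leq_{wtt}z$.

\subsection{The conditions are necessary}\label{sec:nec}
Let $y$ be random with $x\oplus y\equiv_{wtt}z$, and fix a $wtt$-reduction of $d$ to $x\oplus y$. Let $t(n)$ be the time it takes to compute $d\restr_{F(2n)}$, and let $u(n)$ be a computable bound on its use of $x$. Then $t\leq_{wtt}z$.

If $t(n)<s_n$, then $(x\restr_{u(n)},s_n)$ suffices for $2n$. For large such $n$, Lemma \ref{lem:advice} and \eqref{eq:basic} give $K(x\restr_{u(n)})\geq 2n-O(\log n)\geq n$. After a finite change in $t$ we obtain \eqref{eq:star}. This argument does not use $y<_{wtt}z$.

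Now suppose that $z$ computes $x$ with tiny use. Let a computable $f(n)$ bound the use of $x$ and $y$ in computing $z(n)$. Since $z\restr_n$ yields $x\restr_{f(n)}$, we can compute $z(n)$ from $z\restr_n$ and $y\restr_{f(n)}$. By recursion $z\leq_{wtt}y$, so $y<_{wtt}z$ is impossible.

\subsection{Leftmost and rightmost extensions}
For sufficiency we also use the coding of \citet{Ku85} and \citet{Ga86}. Given a triple $q=(\tau,P,a)$, let $R(q)$ be the set of extensions of $\tau$ of length $|\tau|+a+2$, and put
\[
S(q):=\{\rho\in R(q): (\rho,P,a+1)\text{ is a condition}\}.
\]
If $q$ is a condition then $|S(q)|\geq 2$, since otherwise $\mu_\tau(P)\leq 2^{-a-2}+2^{-a-1}<2^{-a}$. Let $\kappa_0(q)$ and $\kappa_1(q)$ be the leftmost and rightmost members of $S(q)$.

Fix a computable $h$ such that, for $\rho\in R(q)$, we have $\rho\notin S(q)$ iff $h(q,\rho)\in\zj$. Thus $\zj$ computes $\kappa_b(q)$ with computably bounded use. Let $S_v(q)\supseteq S(q)$ be the approximation given by stage $v$ of the enumeration of $\zj$. For conditions $q$,
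\begin{equation}\label{eq:KG}
b\text{ is computable from $q$ and $\kappa_b(q)$.}
\end{equation}
Indeed, wait until all members of $R(q)$ on one side of the given string have left $S_v(q)$. This happens on exactly one side.

\subsection{Sufficiency when $z\not\geq_{wtt}\zj$}
Let $u,t$ satisfy \eqref{eq:star}. At each step either the markers work or $t$ locates $\kappa_0$ and $\kappa_1$, and $d$ chooses between the two methods.

\emph{Construction.} We define conditions $q_n=(\tau_n,P_0,3n+1)$, with $\tau_0$ empty. Given $q=q_n$, write $a:=3n+1$. Since $K(u(i))=O(\log i)$, we can compute from $q$ numbers $i,j$ such that $m_j=u(i)$ and, for all $\rho\in R(q)$,
\[
i>h(q,\rho)\qquad\text{and}\qquad i\geq k_j+N(\rho,P_0,a+1).
\]
Let $\rho^*$ be the leftmost member of $S_{t(i)}(q)$ if $z(n)=0$, and the rightmost if $z(n)=1$.

A \emph{candidate} is a pair $(\rho,\eta)$ such that $\rho\in R(q)$, the string $\eta\succ\rho$ has length $L_j(\rho,a+1)$, and one of the following holds:
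\begin{enumerate}[\hspace{0.3cm}(A)]
\item $\eta\in V^x_{j,z(n)}(\rho,a+1)$;
\item $\rho=\rho^*$, and $\eta$ shows no $x$-marker in the assignment for $(\rho,a+1)$.
\end{enumerate}
We claim that some candidate satisfies the $\Pi^0_1$ sentence
\[
\rho\in S(q)\quad\text{and}\quad(\eta,P_0,a+3)\text{ is a condition.}
\]
If $K(x\restr_{u(i)})\geq i$, then Lemma \ref{lem:marker} gives one of type (A) above any $\rho\in S(q)$. Otherwise $t(i)\geq s_i$, so $\rho^*\in S(q)$. By \eqref{eq:small}, the reals in $P_0$ that show no $x$-marker then have $\mu_{\rho^*}$-measure at least $2^{-a-1}-2^{-a-3}$. Averaging gives one of type (B).

Use $d$ to select such a candidate, and put $\tau_{n+1}:=\eta$. Let $y:=\bigcup_n\tau_n$, which lies in $P_0$.

\emph{Decoding.} From $q_n$ compute $j$, and read $\rho$ and $\eta$ from $y$. If $\eta\in V^x_{j,b}(\rho,a+1)$ for some $b$, then $z(n)=b$. Otherwise the candidate had type (B). Then $\rho$ belongs to $S(q)$ and is extreme in a superset of $S(q)$, so $\rho=\kappa_{z(n)}(q)$. We recover $z(n)$ by \eqref{eq:KG}.

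From $n$ we can compute a finite list of possibilities for $q_n$. So all uses in the construction and in the decoding are computably bounded, and $x\oplus y\equiv_{wtt}z$.

\emph{Strictness.} Suppose that $y\equiv_{wtt}z$. By \S\ref{sec:nec}, some $u',t'$ satisfy \eqref{eq:star} with $0^\omega$ in place of $x$. Since $K(0^{u'(n)})=O(\log n)$, we have $t'(n)\geq s_n$ for almost all $n$. This gives $\zj\leq_{wtt}z$, a contradiction.

\subsection{Sufficiency when $z\geq_{wtt}\zj$}
Suppose that $z$ does not compute $x$ with tiny use. Fix an increasing computable $f$ such that no partial computable function maps $z\restr_n$ to $x\restr_{f(n)}$ for almost all $n$. We alternate coding with attempts to ensure $\Gamma_e^y\neq x$, which rely on the classical majority-vote argument. The construction uses a computable function $v$, specified below.

\emph{Construction.} Round $k$ begins with a condition $q=(\tau,P,3k+1)$ and a counter $e$. Initially $\tau$ is empty, $P=P_0$ and $e=0$. Put
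\[
q':=(\kappa_{z(k)}(q),P,3k+2),\qquad \rho_b:=\kappa_b(q'),\qquad P^\xi:=P-\{Y:\Gamma_e^Y\text{ extends }\xi\}.
\]
Let $\xi:=x\restr_{f(v(k+1))}$. If $(\rho_1,P^\xi,3k+4)$ is a condition, take it as the next condition and increase $e$ by one. Otherwise take $(\rho_0,P,3k+4)$ and keep $e$. Let $y$ be the union of the strings obtained.

The lengths of the strings in $q$ and $q'$ depend only on $k$. So, independently of $v$, we can list the finitely many triples that have these lengths, the last coordinates used in round $k$, and a class of index at most $k$. Choose a strictly increasing computable $v$ with $v(k)>k$ such that $z\restr_{v(k)}$ determines $S$ on all of these triples, through a fixed $wtt$-reduction of $\zj$ to $z$.

\emph{Decoding.} The real $y$ lies in every class used, so it is random. Given the state at the start of round $k$, two applications of \eqref{eq:KG} recover $z(k)$ and the chosen alternative from $y$. The next state is then computable from $x$. The possible states in each round form a computable finite list, so all uses of $x,y,z$ and $\zj$ are computably bounded. Hence $x\oplus y\equiv_{wtt}z$.

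\emph{Strictness.} Suppose that the counter is eventually constant. Then so is the class $P$. Fix a round $k_0$, larger than the index of $P$, from which neither changes. For $k\geq k_0$, the string $\rho_1$ of round $k$ is computable from $z\restr_{v(k)}$: replay the construction from round $k_0$, always taking the second alternative.

We have $\mu_{\rho_1}(P)\geq 2^{-3k-3}$, and $P^\xi\cup P^{\xi'}=P$ for distinct $\xi,\xi'$ of the same length. So at most one $\xi$ of length $f(v(k+1))$ satisfies $\mu_{\rho_1}(P^\xi)<2^{-3k-4}$. The prefix of $x$ of this length does satisfy it, since the second alternative was taken. The inequality is $\Sigma^0_1$, so we can find this prefix by search.

It follows that $z\restr_n$ uniformly computes $x\restr_{f(n)}$ whenever $v(k)\leq n<v(k+1)$ with $k\geq k_0$. This contradicts the choice of $f$. So the counter tends to infinity, and $\Gamma_e^y\neq x$ for every $e$. Thus $x\not\leq_T y$ and $y<_{wtt}z$, which completes the proof of Theorem \ref{thm:strong}(b). \qed

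\section{Conclusion and discussion}\label{sec:end}
For each of the three reducibilities we have described exactly which reals below a $\PA$ real join to it with a strictly smaller random. This also restricts the possible counterexamples to the ordinary join property, such as those of \citet{Le12}. If $x$ joins to a real $z>_T x$ of $\PA$ degree with no $y<_T z$ at all, then every $z$-computable random is $x$-random. In particular $x$ computes no $\DNC$ function.

Two questions remain.
\begin{enumerate}[\hspace{0.3cm}(i)]
\item Can the hypothesis on $z$ be weakened? For example, suppose that $z$ has the continuous covering property of \citet{GMN21}, which is strictly weaker than having $\PA$ degree. Does every $x\leq_T z$ of $\DNC$ degree randomly $T$-join to $z$?
\item How does the least possible oracle-use in Theorem \ref{thm:strong}(a) depend on the growth of $K(x\restr_n)$? Our markers make no attempt to save positions, and we have not addressed the questions on oracle-use raised by \citet{BW22}.
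\end{enumerate}

\end{document}
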